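\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\FE}{FE}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmat}[4]{\begin{bmatrix} #1&#2\\#3&#4\end{bmatrix}}
\allowdisplaybreaks

\begin{document}

\title[Odd and even transfer operators in the whole plane]{Odd and even transfer operators for Hecke triangle groups in the whole spectral plane}
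\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Selberg zeta function of a cofinite Hecke triangle group $\Gamma_q$ is the product of the Fredholm determinants of an even and an odd family of transfer operators. Pohl located the zeros of the two factors in the half-plane $\Rea s>0$. We determine all their zeros and poles in $\C$, with orders. For every $s\in\C$, including the poles of the operator families, we describe the $1$-eigenspaces explicitly in terms of Maass cusp forms, resonant forms and holomorphic modular forms, and we find the lengths of all Jordan chains of the families. We also show that for $q=5$ and for all sufficiently large $q$ the even factor has infinitely many nonreal zeros with negative real part. This does not happen for the arithmetic Hecke triangle groups.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

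Transfer operators built from the geodesic flow on a hyperbolic orbifold are expected to explain every zero of its Selberg zeta function by automorphic forms. We confirm this for the cofinite Hecke triangle groups
\[
 \Gamma_q=\langle S,T\rangle\leq\PSL_2(\R),\qquad S=\bmat{0}{-1}{1}{0},\quad T=\bmat{1}{\lambda}{0}{1},\quad \lambda=\lambda_q=2\cos\frac\pi q,
\]
where $q\geq3$. Only $\Gamma_3=\PSL_2(\Z)$, $\Gamma_4$ and $\Gamma_6$ are arithmetic.

M\"oller and Pohl \cite{MP,Pohl} constructed two meromorphic families $\mc L_s^\pm$ of nuclear operators, the even and the odd fast transfer operators (see Section~\ref{sec:TO}). Their poles lie in
\[
 \Omega=\{\tfrac12,0,-\tfrac12,-1,-\tfrac32,\ldots\}.
\]
We put $Z_\pm(s)=\det(1-\mc L_s^\pm)$. The following results are known.
\begin{itemize}
\item The Selberg zeta function of $\Gamma_q$ is $Z=Z_+Z_-$. Maass cusp forms correspond to sufficiently regular solutions of a finite-term (``slow'') functional equation \cite{MP}.
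\item In the half-plane $\Rea s>0$, the zeros of $Z_-$ are the spectral parameters of the odd Maass cusp forms, and those of $Z_+$ are the parameters of the even spectrum \cite[Theorem~1.2]{Pohl}. For even $q$, the question whether the factorization has a spectral explanation beyond this half-plane was left open in \cite[Section~7]{Pohl}.
\item For $\Rea s>0$, Adam and Pohl \cite{AP} proved the conjecture of \cite{MP} that the $1$-eigenspaces of the fast operators are isomorphic to suitable solution spaces of the slow equation. Their result allows unitary twists and identifies the eigenfunctions that come from Maass cusp forms. The eigenfunctions at scattering resonances and at topological zeros are not identified there.
\item For Hecke triangle groups of \emph{infinite} covolume and $0<\Rea s<1$, $s\neq\frac12$, Bruggeman and Pohl \cite{BP} identified eigenfunctions of fast transfer operators with resonant forms.
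\end{itemize}
For $q=3$ the operators $\pm\mc L_s^\pm$ reduce to Mayer's operator. Here the splitting of the spectrum is due to Efrat \cite{Efrat}. Chang and Mayer \cite{CM1,CM2} and Lewis and Zagier \cite{LZ} found the eigenfunctions attached to Maass cusp forms, to zeros of $\zeta(2s)$ and to holomorphic modular forms; see also \cite{MN}. Their formulas are the models for ours.

In this article we remove all restrictions on $s$, for every $q$. Let $m_+(s)$ and $m_-(s)$ be the dimensions of the spaces of even and odd Maass cusp forms with eigenvalue $s(1-s)$, and let $\varphi$ be the scattering function of $\Gamma_q$. For $n\in\N$, the spaces $S_{2n+2}\subset M_{2n+2}$ of holomorphic cusp forms and modular forms of weight $2n+2$ for $\Gamma_q$ have dimensions $d_n$ and $d_n+1$, where
\[
 d_n=n-1-\lfloor n/2\rfloor-\lfloor n/q\rfloor .
\]

\begin{thm}\label{thm:div}
Let $q\geq3$. The following are all zeros and poles of $Z_\pm$ in $\C$.
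\begin{enumerate}[{\rm (i)}]
\item $Z_-$ vanishes to order $m_-(s)$ at each $s$ with $\Rea s=\frac12$, and to order $\dim S_{2n+2}$ at $s=-n$, $n\in\N$. It has a simple pole at $s=0$.
\item $Z_+$ vanishes to order $m_+(s)$ at each $s\neq\frac12$ with $\Rea s=\frac12$, to order $\nu$ at each pole of $\varphi$ of order $\nu$, and to order $\dim M_{2n+2}$ at $s=-n$, $n\in\N$. It has simple poles at $s=\frac12-n$, $n\in\N_0$.
\end{enumerate}
\end{thm}

We deduce Theorem~\ref{thm:div} from a description of the eigenfunctions. For $\eps=\pm$ and $s_0\in\C$ let $\mc N^\eps_{s_0}$ be the space of values $F(s_0)$ of those holomorphic vector-valued functions $F$ near $s_0$ for which $(1-\mc L_s^\eps)F(s)\to0$ as $s\to s_0$. For $s_0\notin\Omega$ this is just $\ker(1-\mc L^\eps_{s_0})$. The \emph{chain lengths} at $s_0$ are the lengths of the Jordan chains of the family $s\mapsto1-\mc L_s^\eps$; there are $\dim\mc N_{s_0}^\eps$ of them (Section~\ref{sec:GS}). The elements of $\mc N_s^\eps$ are pairs of functions. It turns out that they are determined by their second components, and we identify them with these.

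A \emph{resonant form} with parameter $s$ is a $\Gamma_q$-invariant solution of $\Delta u=s(1-s)u$ such that
\[
 u(x+iy)=p\,y^{1-s}+O(e^{-cy})\qquad(y\to\infty)
\]
for some $p\in\C$, $c>0$. Let $\mc R_s^\eps$ be the space of those with $u(-\bar z)=\eps u(z)$. The period transform $\Per$ is defined in \eqref{eq:Per}, and the period function $\rho_g$ of a holomorphic modular form $g$ in \eqref{eq:rho}.

\begin{thm}\label{thm:eig}
Let $q\geq3$.
\begin{enumerate}[{\rm (i)}]
\item For $s\notin\Omega$ the map $\Per\colon\mc R_s^\eps\to\mc N_s^\eps$ is an isomorphism. If $\Rea s=\frac12$, then $\mc R_s^\eps$ consists of cusp forms and all chain lengths are $1$. If $\Rea s\neq\frac12$, then $\mc N_s^\eps=0$ unless $\eps=+$ and $s$ is a pole of $\varphi$. In that case there is one chain, and its length is the order of the pole.
\item For $s=\frac12-n$, $n\in\N_0$, we have $\mc N_s^+=0$ and $\mc N_s^-=\C\,(1-z^{2n-1})$. The chain length is $1$.
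\item We have $\mc N_0^-=0$ and $\mc N_0^+=\C\,\bigl(z+z^{-1}-\frac{q\lambda}{q-2}\bigr)$. The chain length is $1$.
\item For $s=-n$, $n\in\N$, the maps
\begin{align*}
 M_{2n+2}&\to\mc N^+_{-n}, & g&\mapsto\text{odd part of }\rho_g,\\
 \C\oplus S_{2n+2}&\to\mc N^-_{-n}, & (c,g)&\mapsto c\,(1-z^{2n})+\text{even part of }\rho_g,
\end{align*}
are isomorphisms. The chain lengths are $2,1,\ldots,1$ for $\eps=+$ and $1,\ldots,1$ for $\eps=-$.
\end{enumerate}
\end{thm}

For $q=3,4,6$ the explicit formulas for $\varphi$ (see e.g.\ \cite{FJS}) show that all zeros of $Z_\pm$ in $\Rea s<0$ are real. Our last result shows that this is not typical: the half-plane $\Rea s>0$ usually misses infinitely many resonances.

\begin{thm}\label{thm:left}
Let $q=5$, or let $q$ be sufficiently large. Then there is $\eta>0$ such that, for all large $Y$, the function $Z_+$ has at least $\eta Y$ zeros with $\Rea s<-\eta$ and $0<\Ima s<Y$.
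\end{thm}

Sections~\ref{sec:prelim} and~\ref{sec:TO} contain the background on automorphic forms and transfer operators. Section~\ref{sec:strategy} explains the proof of Theorems~\ref{thm:div} and~\ref{thm:eig}, which is carried out in Sections~\ref{sec:regular} and~\ref{sec:exceptional}. Theorem~\ref{thm:left} is proved in Section~\ref{sec:left}. Section~\ref{sec:remarks} discusses consequences and what remains open. We write $\N$ for the positive and $\N_0$ for the nonnegative integers.

\section{Preliminaries on Eisenstein series and the Selberg zeta function}\label{sec:prelim}

Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$ be the Laplacian on the upper half-plane $\h$. The group $\Gamma_q$ has index $2$ in the group generated by the reflections in the sides of the triangle
\[
 \mc T=\{x+iy\in\h \mid 0\le x\le\lambda/2,\ x^2+y^2\geq1\}.
\]
Let $V$ be the set of bottom rows of the matrices in $\SL_2(\R)$ that represent elements of $\Gamma_q$. It is invariant under sign changes and under the interchange of the two coordinates. Since the stabilizer of $\infty$ is $\langle T\rangle$, a line through the origin contains at most one pair $\pm(c,d)$ of rows. For $\Rea s>1$ put
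\[
 E(z,s)=\sum_{(c,d)\in V/\pm}\frac{y^s}{|cz+d|^{2s}},\qquad D(s)=D_q(s)=\sum_{\substack{(c,d)\in V\\ 0\le d<\lambda c}}c^{-2s}.
\]
We use the following facts from \cite{Hejhal,Iwaniec}. The Eisenstein series is even, continues meromorphically in $s$, and satisfies
\begin{equation}\label{eq:E}
 E(z,s)=y^s+\varphi(s)y^{1-s}+O(e^{-cy}),\qquad \varphi(s)=\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\lambda\,\Gamma(s)}D(s),
\end{equation}
locally uniformly in $s$ away from the poles. Moreover $E(z,s)=\varphi(s)E(z,1-s)$ and $\varphi(s)\varphi(1-s)=1$. The Laplacian has no $L^2$-eigenvalue in $(0,\frac14]$ \cite[p.~583]{Hejhal}. Hence the only pole of $E$ and $\varphi$ in $\Rea s\ge\frac12$ is the simple pole at $s=1$. As $\varphi>0$ on $(1,\infty)$, the function $\varphi$ is finite and nonzero on $(-\infty,0)$, and $\varphi(0)=0$. In particular $\varphi$ has no pole in $\Omega$.

\begin{lemma}\label{lem:res}
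Let $s_0\notin\Omega$. If $\Rea s_0=\frac12$, then every resonant form with parameter $s_0$ is a cusp form. If $\Rea s_0\neq\frac12$, then nonzero resonant forms exist only if $s_0$ is a pole of $\varphi$, say of order $\nu$. They are then the multiples of the even function $\lim_{s\to s_0}(s-s_0)^\nu E(\cdot,s)$.
\end{lemma}

\begin{proof}
Let $u$ be a resonant form with coefficient $p$. If $\Rea s_0=\frac12$, Green's formula for $u$ and $\bar u$ on a truncated fundamental domain gives $|p|^2(2s_0-1)=0$. If $\Rea s_0>\frac12$, then $u$ is square-integrable, so $u=0$ unless $s_0=1$ and $u$ is constant. If $\Rea s_0<\frac12$, then $u-pE(\cdot,1-s_0)$ is square-integrable and hence zero. This function is a nonzero resonant form exactly if $p\neq0$ and $\varphi(1-s_0)=0$. Now use the functional equations.
\end{proof}

The next lemma is proved by a nodal domain argument of the kind used to exclude small eigenvalues, cf.\ \cite{Huxley}.

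\begin{lemma}\label{lem:half}
We have $\varphi(\frac12)=-1$.
\end{lemma}

\begin{proof}
Otherwise $\varphi(\frac12)=1$. Then $u=E(\cdot,\frac12)=2y^{1/2}+O(e^{-cy})$ is real and invariant under the reflections in the sides of $\mc T$. The function $w=y^{-1/2}u$ satisfies $\operatorname{div}(y\nabla w)=0$, and $\nabla w$ decays exponentially as $y\to\infty$. It is analytic and not constant, because $y^{1/2}$ is not $S$-invariant. Let $W$ be a component of $\{z\in\mc T\mid u(z)\neq0\}$.

First, $W$ meets the circular side of $\mc T$. If not, the orbit $W'$ of $W$ under the group generated by the two vertical reflections is an open $\lambda$-periodic set, bounded away from $\R$, with $w=0$ on $\partial W'$. Testing the equation against $w\cdot1_{W'}$ over one period gives $\int_Wy|\nabla w|^2\,dx\,dy=0$, which is impossible.

Second, if $W$ is bounded, it meets both vertical sides. If it misses one of them, the same argument applies to its orbit under the finite group generated by the reflections in the other two sides.

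By Green's formula $u$ has mean zero, since $\partial_yu\to0$ as $y\to\infty$. So $u<0$ on some component, and this component is bounded. It contains a path between the two vertical sides. The unbounded component, on which $u>0$, contains a path from the circular side to $\infty$. These paths intersect, a contradiction.
\end{proof}

The divisor of the Selberg zeta function of a cofinite Fuchsian group is known from the trace formula; see \cite[pp.~498--499]{Hejhal} or the list in \cite[Section~3.2]{FJS}. For one cusp and no eigenvalue $\frac14$, the order at $s=\frac12$ is $\frac12(\varphi(\frac12)-1)$. With Lemma~\ref{lem:half} and the facts above, the list reads as follows. Here $\nu(s)\in\N_0$ is the order of $s$ as a pole of $\varphi$.

\begin{thm}[Selberg]\label{thm:Selberg}
For $\Gamma_q$ we have
\[
 \ord_sZ=\begin{cases}
 m_+(s)+m_-(s)&\text{if $s\notin\Omega$, $\Rea s=\frac12$,}\\
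 \nu(s)&\text{if $s\notin\Omega$, $\Rea s\neq\frac12$,}\\
 -1&\text{if $s=0$ or $s\in\frac12-\N_0$,}\\
 2d_n+1&\text{if $s=-n$, $n\in\N$.}
 \end{cases}
\]
\end{thm}

\section{The transfer operators and the slow equation}\label{sec:TO}

Put $\xi_k=\sin(k\pi/q)/\sin(\pi/q)$ and
\[
 h_k=(TS)^kS=\bmat{\xi_k}{\xi_{k+1}}{\xi_{k-1}}{\xi_k},\qquad Q=\bmat0110 .
\]
Then $h_1=T$, $h_q=S$ and $h_kQ=Qh_{q-k}$. For a matrix $g$ with determinant $\pm1$, nonnegative entries and bottom row $(c,d)$ we write
\[
 (f|g)(z)=(cz+d)^{-2s}f(g.z),
\]
using the principal branch. If $s\in-\N_0$, this makes sense without the sign condition on the entries. In the notation of \cite{Pohl}, $h_k=g_k^{-1}$ and $f|g=\tau_s(g^{-1})f$.

\subsection{The fast transfer operators}
Fix $0<a<1/\lambda$, $b>1/(\lambda-a)$ and a large number $R$. Let $\mc D_0$ and $\mc D_r$ be the open discs with diameters $(-a,b)$ and $(1/R,R)$. Let $\mc B=B(\mc D_0)\times B(\mc D_r)$, where $B(\mc D)$ is the Banach space of holomorphic functions on $\mc D$ that extend continuously to $\overline{\mc D}$. For $(f,g)\in\mc B$ and $\Rea s>\frac12$ put
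\begin{align*}
 A_sf(z)&=\sum_{n\in\N}(z+n\lambda)^{-2s}f\Bigl(\frac1{z+n\lambda}\Bigr),\\
 B_s^\eps g&=\sum_{q/2\le k\le q-2}w_k\,\bigl(g|h_k+\eps\,g|h_kQ\bigr),
\end{align*}
where $w_k=1$, except that $w_{q/2}=\frac12$ for even $q$. The operators of \cite{MP,Pohl}, denoted $\mc L^\pm_{G,s}$ there, are
\[
 \mc L_s^\eps(f,g)=\bigl(\eps A_sf+B_s^\eps g,\ \ \eps A_sf+(A_sf)|Q+B_s^\eps g\bigr).
\]
Each M\"obius map that occurs here sends the relevant closed disc into the appropriate open disc. The determinants do not depend on the choice of such discs, because the traces of the powers of $\mc L_s^\eps$ are given by fixed point formulas. By \cite[Theorem~3.3]{Pohl}, the $\mc L_s^\eps$ extend to meromorphic families of nuclear operators of order $0$ on $\mc B$, and $Z=Z_+Z_-$.

Let $a_i(f)$ be the $i$-th Taylor coefficient of $f$ at $0$. For $2\Rea s>-j$ the continuation is given in terms of the Hurwitz zeta function by
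\begin{equation}\label{eq:cont}
 A_sf(z)=\sum_{i=0}^ja_i(f)\lambda^{-2s-i}\zeta\Bigl(2s+i,1+\frac z\lambda\Bigr)+A_s\Bigl(f-\sum_{i=0}^ja_i(f)z^i\Bigr)(z),
\end{equation}
where the last series converges. We put
\[
 \mc M^\eps(s)=1-\mc L_s^\eps,\qquad v_s^\eps=(1,\ 1+\eps z^{-2s})\in\mc B .
\]
By \eqref{eq:cont}, $\mc M^\eps$ has a simple pole at each point $s_0=(1-j)/2$ of $\Omega$. The residue is the rank one operator
\begin{equation}\label{eq:residue}
 (f,g)\mapsto-\frac{\eps\,a_j(f)}{2\lambda}\,v^\eps_{s_0}.
\end{equation}

\subsection{Chain lengths}\label{sec:GS}
Near any $s_0\in\C$ we can write $\mc L_s^\eps=K(s)+K'(s)$, where $K$ is holomorphic with $\|K(s)\|<1$ and $K'$ is meromorphic with range in a fixed finite-dimensional space. Factoring off $1-K(s)$ and using the Smith normal form of a meromorphic matrix, one obtains the factorization of Gohberg and Sigal \cite{GS}:
\[
 \mc M^\eps(s)=U_1(s)\Bigl(P_0+\sum_{i=1}^r(s-s_0)^{e_i}P_i\Bigr)U_2(s),\qquad \ord_{s_0}Z_\eps=\sum_{i=1}^re_i .
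\]
Here $U_1,U_2$ are holomorphic and invertible, the $e_i$ are nonzero integers, $P_1,\ldots,P_r$ are projections of rank one with $P_iP_j=0$ for $i\ne j$, and $P_0=1-\sum_{i\ge1}P_i$.

The positive $e_i$ are the chain lengths at $s_0$. Their number is $\dim\mc N^\eps_{s_0}$, and the largest of them is the order of the pole of $\mc M^\eps(s)^{-1}$. We denote their sum by $\ell_\eps(s_0)$. By \eqref{eq:residue} there is exactly one negative $e_i$ if $s_0\in\Omega$, namely $-1$, and there is none otherwise. Thus
\begin{equation}\label{eq:ord}
 \ord_{s_0}Z_\eps=\ell_\eps(s_0)-1_\Omega(s_0).
\end{equation}

\begin{lemma}\label{lem:crit}
Let $s_0\in\Omega$, and let $F$ be a holomorphic $\mc B$-valued function near $s_0$. Suppose that $\mc M^\eps(s)F(s)$ is holomorphic at $s_0$, with value $c\,v^\eps_{s_0}$ for some $c\in\C$. Then $F(s_0)\in\mc N^\eps_{s_0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:residue} there is $G\in\mc B$ with
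\begin{equation}\label{eq:G}
 \mc M^\eps(s)\,(s-s_0)G=v^\eps_{s_0}+O(s-s_0).
\end{equation}
Replace $F(s)$ by $F(s)-c(s-s_0)G$.
\end{proof}

\subsection{The slow equation}
Let $\FE_s^\eps$ be the space of holomorphic functions $\psi$ on $\{\Rea z>0\}$ with
\begin{equation}\label{eq:slow}
 \psi=\sum_{k=1}^{q-1}\psi|h_k,\qquad\psi|Q=\eps\psi .
\end{equation}
For $\psi\in\FE_s^\eps$ put
\[
 f_\psi=\sum_{k=1}^{q-2}\psi|h_k=\psi-\psi|h_{q-1},\qquad F_\psi=(f_\psi,\psi).
\]
The maps $h_1,\ldots,h_{q-2}$ send $\{\Rea z>-1/\lambda\}$ into $\{\Rea z>0\}$. So $f_\psi$ is holomorphic on the former half-plane, and $F_\psi\in\mc B$. All eigenfunctions constructed below have the form $F_\psi$. The following computation is the usual passage from slow to fast operators, cf.\ \cite{LZ,AP}.

\begin{lemma}\label{lem:key}
Let $\psi\in\FE^\eps_{s_0}$. If $s_0=(1-j)/2\in\Omega$, assume $a_j(f_\psi)=0$. Then $A_sf_\psi$ and $\mc M^\eps(s)F_\psi$ are holomorphic at $s_0$. The function $\delta=\psi|T-\eps A_{s_0}f_\psi$ is $\lambda$-periodic, and
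\[
 \mc M^\eps(s)F_\psi\big|_{s=s_0}=(\delta,\ \delta+\eps\,\delta|Q).
\]
In particular, if $\delta$ is constant, this value is $\delta\,v^\eps_{s_0}$. If $2\Rea s_0+i>1$ for all $i$ with $a_i(f_\psi)\ne0$, then $\delta(z)=\lim_{n\to\infty}\psi(z+n\lambda)$.
\end{lemma}

\begin{proof}
Holomorphy follows from \eqref{eq:cont}. Write $f=f_\psi$ and $A=A_{s_0}$. The relation $h_kQ=Qh_{q-k}$ gives
\[
 B^\eps_{s_0}\psi=\sum_{k=2}^{q-2}\psi|h_k,\qquad \psi|h_{q-1}=\eps\,\psi|TQ,\qquad f|Q=\eps(\psi-\psi|T).
\]
By the first two identities, the components of the value in question are $\psi|T-\eps Af=\delta$ and $\delta+\psi|h_{q-1}-(Af)|Q=\delta+\eps\,\delta|Q$. For all $s$ we have $A_sf(z)-A_sf(z+\lambda)=(f|Q)(z+\lambda)$, so the third identity shows that $\delta$ is periodic. Under the last hypothesis, $Af(z)$ equals the convergent series $\sum_{n\ge1}(f|Q)(z+n\lambda)$, which telescopes.
\end{proof}

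\section{Strategy of the proof of Theorems~\ref{thm:div} and~\ref{thm:eig}}\label{sec:strategy}

By \eqref{eq:ord}, Theorem~\ref{thm:div} follows from Theorem~\ref{thm:eig}. By \eqref{eq:ord}, $Z=Z_+Z_-$ and Theorem~\ref{thm:Selberg}, the total chain length of the two families is
\begin{equation}\label{eq:total}
 \ell_+(s)+\ell_-(s)=\begin{cases}
 m_+(s)+m_-(s)&\text{if $s\notin\Omega$, $\Rea s=\frac12$,}\\
 \nu(s)&\text{if $s\notin\Omega$, $\Rea s\neq\frac12$,}\\
 1&\text{if $s=0$ or $s\in\frac12-\N_0$,}\\
 2d_n+3&\text{if $s=-n$, $n\in\N$.}
 \end{cases}
\end{equation}
At every point we construct eigenfunctions and chains from automorphic forms until this total is reached. The resulting lower bounds for $\ell_+$ and $\ell_-$ must then both be equalities. No trace formula for the reflection group is needed.

The chains of length greater than $1$ all come from one observation. The Dirichlet series $D(s)$ is a matrix coefficient of $\mc M^+(s)^{-1}$, and the vector $v_s^+$ at which it is taken spans the range of the residue \eqref{eq:residue}.

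\section{Parameters outside $\Omega$}\label{sec:regular}

For $u\in\mc R_s^\eps$ with coefficient $p$, and $\Rea z>0$, we define
\begin{gather}
 J_u(z)=\frac{p\,z}{(1+z^2)^{s}}+\int_1^\infty\frac{2sz\,\bigl(u(iy)-py^{1-s}\bigr)-(y^2+z^2)\,\partial_xu(iy)}{(y^2+z^2)^{s+1}}\;y^s\,dy,\notag\\
 \Per(u)=J_u+\eps\,J_u|Q.\label{eq:Per}
\end{gather}
The integral converges for all $s\in\C$. This is a regularized form of the period integral of \cite{LZ,MP}.

\subsection{Cusp forms}
The following is known from \cite{MP,AP}; we include the short argument.

\begin{prop}\label{prop:cusp}
Let $\Rea s=\frac12$, $s\ne\frac12$. Then $u\mapsto F_{\Per(u)}$ is an injective map $\mc R_s^\eps\to\mc N_s^\eps$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:res}, $u$ is a cusp form. Invariance under $S$ gives $u(i/y)=u(iy)$ and $\partial_xu(i/y)=-y^2\partial_xu(iy)$. Hence $\psi=\Per(u)$ satisfies, for $t>0$,
\[
 \psi(t)=\int_0^\infty\bigl(u\,\partial_xR_t^s-R_t^s\,\partial_xu\bigr)(iy)\,dy,\qquad R_t(x+iy)=\frac{y}{(x-t)^2+y^2}.
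\]
Up to a constant factor this is the period function of \cite[Section~3]{MP}. It is shown there that it solves \eqref{eq:slow} and determines $u$.

The integrand decays rapidly at both ends, so $\psi(t)$ has a limit as $t\searrow0$. Therefore $f_\psi(0)=0$, and $\psi(t)=\eps t^{-2s}\psi(1/t)\to0$ as $t\to\infty$. Lemma~\ref{lem:key} gives $\delta=0$ on the positive axis, hence everywhere.
\end{proof}

\subsection{The Eisenstein family}
For $\Rea s>1$ and $\Rea z>0$ put
\[
 \Psi_s(z)=\sum_{(c,d)\in V/\pm}\bigl(|c|z+|d|\bigr)^{-2s},\qquad \kappa(s)=\frac{\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s)} .
\]
For $q=3$ this is, up to normalization, the Eisenstein period function of \cite{CM1,LZ}. Note that $\kappa$ and $D/\varphi$ have neither zeros nor poles outside $\Omega$.

\begin{prop}\label{prop:eis}
The functions $\Psi_s$ extend to a meromorphic family of elements of $\FE_s^+$, $s\in\C$, and
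\begin{equation}\label{eq:resolvent}
 \mc M^+(s)F_{\Psi_s}=v_s^+,\qquad f_{\Psi_s}(0)=2D(s).
\end{equation}
If $s_0$ is a pole of $\varphi$ of order $\nu$ and $u=\lim_{s\to s_0}(s-s_0)^\nu E(\cdot,s)$, then
\[
 \lim_{s\to s_0}(s-s_0)^\nu\Psi_s=\Per(u)/\kappa(s_0).
\]
\end{prop}

\begin{proof}
Let $\Rea s>1$, and let $C$ be the closed positive quadrant. Then $\Psi_s$ is the sum of $(cz+d)^{-2s}$ over $V\cap C$, with weight $2$ in the interior and weight $1$ on the boundary. Since $Vh_k=V$, the function $\Psi_s|h_k$ is the corresponding sum over the cone $Ch_k$. This cone is spanned by $(\xi_{k-1},\xi_k)$ and $(\xi_k,\xi_{k+1})$. The cones $Ch_1,\ldots,Ch_{q-1}$ tile $C$, and $V$ is symmetric in its coordinates. So $\Psi_s\in\FE_s^+$.

We have $\Psi_s(z+n\lambda)\to1$, so Lemma~\ref{lem:key} gives the first identity in \eqref{eq:resolvent}. The first $q-2$ cones tile $\{0\le c\le\lambda d\}$. Setting $z=0$ and interchanging $c$ and $d$ gives the second identity.

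For $\alpha,z>0$, average the integral below with its image under the substitution $y\mapsto\alpha z/y$, and then put $w=y-\alpha z/y$. This gives
\[
 2sz\int_0^\infty\frac{y^{2s}\,dy}{(y^2+\alpha^2)^s(y^2+z^2)^{s+1}}=s\int_{\R}\frac{(\alpha+z)\,dw}{(w^2+(\alpha+z)^2)^{s+1}}=\frac{\kappa(s)}{(\alpha+z)^{2s}} .
\]
We apply this with $\alpha=|d/c|$; the two terms with $cd=0$ are Beta integrals and give the same formula. Summing over $V/\pm$ we obtain
\[
 \kappa(s)\Psi_s(z)=2sz\int_0^\infty\frac{E(iy,s)\,y^s}{(y^2+z^2)^{s+1}}\,dy .
\]
Since $E(i/y,s)=E(iy,s)$, the right hand side equals $J_s+J_s|Q$, where
\[
 J_s(z)=\frac{\varphi(s)\,z}{(1+z^2)^s}+2sz\int_1^\infty\frac{\bigl(E(iy,s)-\varphi(s)y^{1-s}\bigr)\,y^s}{(y^2+z^2)^{s+1}}\,dy .
\]
By \eqref{eq:E} the last integrand is $O(y^{-2})$, locally uniformly for $\Rea z>0$ and $s$ away from the poles of $E$. So $J_s$ and $\Psi_s$ continue meromorphically to $\C$, and \eqref{eq:slow} and \eqref{eq:resolvent} persist. At a pole $s_0$ of $\varphi$ we have $(s-s_0)^\nu J_s\to J_u$.
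\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}(i)]
Let $s_0\notin\Omega$. If $\Rea s_0=\frac12$, then Proposition~\ref{prop:cusp} gives
\[
 \ell_\eps(s_0)\ge\dim\mc N^\eps_{s_0}\ge m_\eps(s_0)
\]
for both signs, and \eqref{eq:total} forces equality throughout.

Let $\Rea s_0\ne\frac12$ and $\nu=\nu(s_0)$. If $\nu=0$, all spaces vanish by \eqref{eq:total} and Lemma~\ref{lem:res}. Let $\nu>0$, and take $u$ as in Proposition~\ref{prop:eis}. The function $F(s)=(s-s_0)^\nu F_{\Psi_s}$ is holomorphic at $s_0$, with value $F_{\Per(u)}/\kappa(s_0)$. This value is nonzero by the second identity in \eqref{eq:resolvent}, because $D$ has a pole of order $\nu$. By the first identity, $\mc M^+(s)F(s)=(s-s_0)^\nu v_s^+$. Hence $F_{\Per(u)}\in\mc N^+_{s_0}$, and $\mc M^+(s)^{-1}$ has a pole of order at least $\nu$. By \eqref{eq:total}, $\mc M^+$ has exactly one chain, of length $\nu$, and $\mc M^-$ has none. Lemma~\ref{lem:res} completes the proof.
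\end{proof}

\section{Parameters in $\Omega$}\label{sec:exceptional}

Put $l_k(z)=\xi_{k-1}z+\xi_k$. Then $l_1=1$, $l_q=z$, $h_k.z=l_{k+1}/l_k$ and $l_{k-1}+l_{k+1}=\lambda l_k$.

\subsection{Half-integers}

\begin{proof}[Proof of Theorem~\ref{thm:eig}(ii)]
Let $\psi_s=1-z^{-2s}$. Since $\psi_s|h_k=l_k^{-2s}-l_{k+1}^{-2s}$, we have $\psi_s\in\FE_s^-$ for all $s$. For $\Rea s>\frac12$, Lemma~\ref{lem:key} applies with $\delta=1$. Hence $\mc M^-(s)F_{\psi_s}=v_s^-$, and this holds for all $s$ by continuation. By Lemma~\ref{lem:crit}, $F_{\psi_{s_0}}\in\mc N^-_{s_0}$ for each $s_0\in\Omega$. For $s_0=\frac12-n$ this element is nonzero, and it exhausts the total in \eqref{eq:total}.
\end{proof}

\subsection{Integers}

\begin{lemma}\label{lem:laurent}
Let $n\in\N_0$, and let $\psi\in\FE^\eps_{-n}$ be of the form $P+\alpha(z^{2n+1}+z^{-1})$, where $P$ is a polynomial of degree at most $2n$. Then $F_\psi\in\mc N^\eps_{-n}$.
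\end{lemma}

\begin{proof}
From $f_\psi=\psi-\psi|h_{q-1}$ we find
\[
 f_\psi(z)=P_1(z)+\alpha\,\frac{\lambda z^{2n+2}}{1+\lambda z}
\]
with a polynomial $P_1$ of degree at most $2n$. In particular $a_{2n+1}(f_\psi)=0$. By \eqref{eq:cont}, $A_{-n}P_1$ is a combination of Bernoulli polynomials. The second summand contributes
\[
 \alpha\sum_{m\ge1}\frac{\lambda}{(z+m\lambda)(z+(m+1)\lambda)}=\frac\alpha{z+\lambda}
\]
to $A_{-n}f_\psi$. If $\alpha\ne0$, then $\eps=+$, because $z^{2n+1}|Q=z^{-1}$. So in all cases the periodic function $\delta$ of Lemma~\ref{lem:key} is a polynomial, hence constant. Now apply Lemma~\ref{lem:crit} to the constant family $F_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}(iii)]
For $s=0$ we have $\sum_k1|h_k=q-1$ and
\[
 \sum_{k=1}^{q-1}(z+z^{-1})|h_k=\frac{l_2}{l_1}+\frac{l_{q-1}}{l_q}+\sum_{k=2}^{q-1}\frac{l_{k-1}+l_{k+1}}{l_k}=z+z^{-1}+q\lambda .
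\]
Hence $z+z^{-1}-q\lambda/(q-2)\in\FE_0^+$. The claim follows from Lemma~\ref{lem:laurent} and \eqref{eq:total}.
\end{proof}

Now let $s=-n$ with $n\in\N$. For $g=\sum_{m\ge0}b_me^{2\pi imz/\lambda}\in M_{2n+2}$ put
\begin{equation}\label{eq:rho}
 I_g(z)=\sum_{m\ge1}b_m\Bigl(\frac{\lambda}{2\pi im}\Bigr)^{2n+1}e^{2\pi imz/\lambda},\qquad\rho_g=I_g-I_g|S .
\end{equation}
With $\beta=b_0/(2n+1)!$, the function $I_g+\beta z^{2n+1}$ is a $(2n+1)$-fold primitive of $g$. By Bol's identity,
\[
 \rho_g=P-\beta\,(z^{2n+1}+z^{-1})
\]
with a polynomial $P$ of degree at most $2n$. This is the period function of \cite{Zagier}. As $\rho_g|S=-\rho_g$, we have $(\rho_g|Q)(z)=-\rho_g(-z)$. So $\rho_g^\eps=\frac12(\rho_g+\eps\rho_g|Q)$ is the odd part of $\rho_g$ for $\eps=+$ and the even part for $\eps=-$.

\begin{lemma}\label{lem:ES}
The maps in Theorem~\ref{thm:eig}(iv) take values in $\mc N^\pm_{-n}$ and are injective.
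\end{lemma}

\begin{proof}
Since $I_g$ is periodic, $I_g|\gamma$ depends only on the bottom row of $\gamma\in\Gamma_q$. The matrices $Sh_k$ and $h_{k+1}$ have the same bottom row. Hence $\sum_{k=1}^{q-1}\rho_g|h_k$ telescopes to $I_g|h_1-I_g|h_q=\rho_g$. The first equation in \eqref{eq:slow} is preserved by $Q$, so $\rho_g^\eps\in\FE^\eps_{-n}$. Also $1-z^{2n}\in\FE^-_{-n}$. By Lemma~\ref{lem:laurent} these functions define elements of $\mc N^\pm_{-n}$.

If $b_0\ne0$, then $\rho_g^+$ has a pole at $0$. It therefore suffices to show that a cusp form $g$ with $\rho_g^\eps\in\C(1-z^{2n})$ is zero. We use the Eichler--Shimura theorem \cite[Theorem~8.4]{Shimura}: for $g_1,g_2\in S_{2n+2}$, the polynomial-valued cocycle
\[
 \gamma\mapsto(I_{g_1}-I_{g_1}|\gamma)+\overline{(I_{g_2}-I_{g_2}|\gamma)}
\]
is a coboundary only if $g_1=g_2=0$. Here the bar conjugates the coefficients of a polynomial. For $g^*(z)=\overline{g(-\bar z)}$ we have $I_{g^*}(z)=-\overline{I_g(-\bar z)}$, and hence $\overline{\rho_{g^*}}=\rho_g|Q$. So the cocycle of $(g,\eps g^*)$ takes the value $0$ at $T$ and the value $2\rho^\eps_g$ at $S$. If $2\rho^\eps_g=c(1-z^{2n})$, it agrees on both generators with the coboundary $\gamma\mapsto c(1-1|\gamma)$. Thus $g=0$.
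\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}(iv)]
By Lemma~\ref{lem:ES}, each family has at least $d_n+1$ chains at $s_0=-n$. We claim that $\mc M^+$ has a chain of length at least $2$. By \eqref{eq:G} we can write
\[
 v_s^+=\mc M^+(s)\,(s-s_0)G+(s-s_0)w(s)
\]
with $w$ holomorphic at $s_0$. Then \eqref{eq:resolvent} gives
\[
 F_{\Psi_s}=(s-s_0)\bigl(G+\mc M^+(s)^{-1}w(s)\bigr).
\]
If $\mc M^+(s)^{-1}$ had at most a simple pole, then $F_{\Psi_s}$, and with it $D(s)$, would be holomorphic at $-n$. But $\varphi(-n)$ is finite and nonzero, so by \eqref{eq:E} the function $D$ inherits the pole of $\Gamma(s)$. This proves the claim.

Therefore $\ell_+(-n)\ge d_n+2$ and $\ell_-(-n)\ge d_n+1$. By \eqref{eq:total} both are equalities. This determines the number of chains and their lengths, and shows that the two injections are onto.
\end{proof}

This completes the proofs of Theorems~\ref{thm:div} and~\ref{thm:eig}.

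\section{Zeros in the left half-plane}\label{sec:left}

By Theorem~\ref{thm:div} and the functional equation of $\varphi$, each zero $\varrho$ of $D_q$ with $\Rea\varrho>1$ gives a zero $1-\varrho$ of $Z_+$. An absolutely convergent Dirichlet series is almost periodic. So by Rouch\'e's theorem one such zero of $D_q$ recurs, up to a small error, at a relatively dense set of heights. Theorem~\ref{thm:left} therefore follows once we find a single zero of $D_q$ in $\Rea s>1$.

We use the method of Bohr and of Davenport and Heilbronn \cite{DH}: we first produce a zero of a twisted series. Our twists take the value $0$ on many terms. The following lemma, which rests on Wiener inversion for Dirichlet series as in \cite{HW}, shows that this is allowed.

\begin{lemma}\label{lem:twist}
Let $G$ be a countable abelian group and $N\colon G\to\R_{>0}$ a homomorphism. Let $a\colon G\to\N_0$ satisfy $a(1)=1$ and $\sum_ga(g)N(g)^{-2\sigma}<\infty$ for $\sigma>1$, and assume $N>1$ on the rest of the support of $a$. Let $\Sigma$ be the monoid generated by this support. For a multiplicative function $\theta\colon\Sigma\to\C$ with $\theta(1)=1$ and $|\theta|\le1$ put
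\[
 D^\theta(s)=\sum_ga(g)\theta(g)N(g)^{-2s}.
\]
If some $D^\theta$ has a zero in $\Rea s>1$, then so has $D^\chi$ for some unitary character $\chi$ of $G$.
\end{lemma}

\begin{proof}
Suppose that $D^\chi(s)\ne0$ for all $\chi$ in the compact dual group $\widehat G$ and all $s$ with $\Rea s>1$. By Wiener's lemma, $1/D^\chi(s)=\sum_gm(g,s)\chi(g)$ with $\sum_g|m(g,s)|<\infty$. The coefficients $m(g,s)=\int_{\widehat G}\overline{\chi(g)}D^\chi(s)^{-1}d\chi$ are holomorphic in $s$. For large $\Rea s$ the geometric series shows that $m(g,s)=m(g)N(g)^{-2s}$, where $m$ is supported on $\Sigma$ and is the convolution inverse of $a$. By the identity theorem this holds for all $\Rea s>1$. Hence $\sum_gm(g)\theta(g)N(g)^{-2s}$ converges absolutely there and is inverse to $D^\theta(s)$.
\end{proof}

\subsection{Continuants}
A \emph{word} is a finite, possibly empty, sequence $\mathbf n=(n_1,\ldots,n_k)$ of nonzero integers. Define polynomials in $x$ by
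\[
 c_{-1}=0,\qquad c_0=1,\qquad c_j=n_jx\,c_{j-1}-c_{j-2},
\]
and put $c_{\mathbf n}=c_k$, $d_{\mathbf n}=-c_{k-1}$. For $x=\lambda$, the pair $(c_{\mathbf n},d_{\mathbf n})$ is the bottom row of $ST^{n_1}S\cdots T^{n_k}S$. The terms of $D_q$ correspond to the \emph{classes} of rows $(c,d)\in V$ with $c\ne0$, taken up to sign and up to $d\mapsto d+\lambda c$. A class is determined by $d/(\lambda c)$ modulo $1$.

\begin{lemma}\label{lem:words}
One class has $|c|=1$, and all others have $|c|>1$. For $X\ge1$ there are at most $2X^2$ classes with $|c|\le X$. Each of these is represented by $(c_{\mathbf n}(\lambda),d_{\mathbf n}(\lambda))$ for a word of length at most $2X^2$ with entries $|n_j|\le2X$.
\end{lemma}

\begin{proof}
We use the nearest-multiple algorithm of Rosen \cite{Rosen}. Choose a representative with $|d|\le\lambda|c|/2<|c|$. If $d=0$, it is $\pm(1,0)$. Otherwise pass to the row $(c,d)S^{-1}=(-d,c)$, whose first entry is smaller in absolute value. The process stops, since only finitely many classes have bounded $|c|$. Reversing it, we obtain integers $n_1,\ldots,n_k$ that represent the class, with $1=|c_0|<|c_1|<\cdots<|c_k|=|c|$ at $x=\lambda$. These inequalities give the first claim and show that $0<|n_j|\le2X$.

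For two non-proportional rows, $cd'-c'd$ is a nonzero lower left entry of an element of $\Gamma_q$, so its absolute value is at least $1$. Hence the points $d/c\in\R/\lambda\Z$ with $|c|\le X$ are $X^{-2}$-separated. This bounds the number of classes, and with it $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:left} for $q=5$]
Let $G\subset\R_{>0}$ be the group generated by the lower left entries $c>0$. Let $N(c)=c$, and let $a(c)$ count the classes with entry $\pm c$. We have $\Z[\lambda]/(3)=\F_9$, and $\lambda$ has order $8$ in this field, with $\lambda^2=\lambda+1$, $\lambda^3=1-\lambda$ and $\lambda^4=-1$. Let $\theta$ be the quadratic character of $\F_9$, with $\theta(0)=0$. Then $\theta(-1)=1$ and $\theta(\lambda)=-1$.

Applying $S$ and $T$ repeatedly to $(0,1)$, we find that the reduction of $V$ modulo $3$ consists, up to sign, of the following $20$ rows $(c,d)$:
\[
\begin{array}{c|c|c|c|c|c}
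 c&0&1&\lambda&\lambda^2&\lambda^3\\\hline
 d&1,\ \lambda^2&0,\ \pm\lambda&\pm1,\ \pm\lambda,\ \pm\lambda^3&0,\ \pm\lambda^3&\pm\lambda,\ \pm\lambda^2,\ \pm\lambda^3
\end{array}
\]
The sum of $\theta(c)$ over these rows is $3-6+3-6=-6$.

Split $E=\sum_rE_r$ according to the $20$ reduced rows $r=(c_r,d_r)$. The part $E_{(0,1)}$ is the Eisenstein series at $\infty$ of a subgroup of finite index, and the other parts are its translates under $\Gamma_5$. So all $E_r$ have the same positive constant residue at $s=1$, and $\sum_r\theta(c_r)E_r$ has a negative residue. The constant term of this $\lambda$-periodic function is
\[
 \frac{\sqrt\pi\,\Gamma(s-\frac12)}{\lambda\,\Gamma(s)}\,D^\theta(s)\,y^{1-s}.
\]
Hence $D^\theta(\sigma)\to-\infty$ as $\sigma\searrow1$. Since $D^\theta(\sigma)\to1$ as $\sigma\to\infty$, the real function $D^\theta$ has a zero in $(1,\infty)$.

By Lemma~\ref{lem:twist}, some $D^\chi$ with $\chi$ unitary has a zero in $\Rea s>1$. By Kronecker's theorem the characters $c\mapsto c^{-2it}$, $t\in\R$, are dense in $\widehat G$. So $D^\chi$ is a locally uniform limit of vertical translates of $D_5$ on $\Rea s>1$. By Hurwitz's theorem, $D_5$ has a zero in this half-plane.
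\end{proof}

\subsection{Large $q$}
As $q\to\infty$ we have $\lambda_q\to2$. For $x=2$ the group generated by $S$ and $z\mapsto z+2$ is their free product. So distinct words give distinct values of $d_{\mathbf n}(2)/(2c_{\mathbf n}(2))$ modulo $1$. By induction $|c_j(2)|>|c_{j-1}(2)|$, and as in Lemma~\ref{lem:words} there are at most $2X^2$ words with $|c_{\mathbf n}(2)|\le X$.

The point of the following argument is that the polynomials $c_{\mathbf n}$ satisfy far fewer multiplicative relations than the integers $c_{\mathbf n}(2)$. Let $G$ be the subgroup of $\Q(x)^\times/\{\pm1\}$ generated by all $c_{\mathbf n}$. Put $N(g)=|g(2)|$, and let $a(g)$ be the number of words with $c_{\mathbf n}=\pm g$. These data satisfy the hypotheses of Lemma~\ref{lem:twist}, and
\[
 D^\theta(s)=\sum_{\mathbf n}\theta(c_{\mathbf n})\,|c_{\mathbf n}(2)|^{-2s}.
\]

\begin{prop}\label{prop:model}
For some unitary character $\chi$ of $G$, the series $D^\chi$ has a zero in $\Rea s>1$.
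\end{prop}

\begin{proof}
For $0\neq P\in\F_2[x]$ put $\theta_2(P)=(-1)^\alpha i^\beta$ if $P=x^\alpha(x+1)^\beta$, and $\theta_2(P)=0$ otherwise. For $0\ne P\in\Z[x]$ put $\theta(P)=\theta_2(P\bmod2)$ if the leading coefficient of $P$ is odd, and $\theta(P)=0$ otherwise. Then $\theta$ is multiplicative and $\theta(-P)=\theta(P)$.

The leading coefficient of $c_{\mathbf n}$ is $n_1\cdots n_k$. If it is odd, then $c_{\mathbf n}\equiv\Phi_{k+1}\pmod 2$, where the polynomials $\Phi_j\in\F_2[x]$ are defined by $\Phi_0=0$, $\Phi_1=1$ and $\Phi_{j+1}=x\Phi_j+\Phi_{j-1}$. We have
\[
 \Phi_j(t+t^{-1})=\frac{t^j+t^{-j}}{t+t^{-1}},\qquad\Phi_{2j}=x\,\Phi_j^2 .
\]
For odd $j\ge5$, let $\omega\in\overline{\F}_2$ be a primitive $j$-th root of unity. Then $\omega+\omega^{-1}$ is a root of $\Phi_j$ different from $0$ and $1$, so $\theta_2(\Phi_j)=0$. Further, $\Phi_3=(x+1)^2$ and $\theta_2(\Phi_{2j})=-\theta_2(\Phi_j)^2$. It follows that $\theta_2(\Phi_j)\in\{0,-1\}$ for all $j\ge2$, with value $-1$ for $j=2,3,4$. Thus every nonempty word contributes a nonpositive amount to $D^\theta(\sigma)$.

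For the words of lengths $1$, $2$ and $3$ with all entries $\pm1$, the values $|c_{\mathbf n}(2)|$ are
\[
 2,2;\qquad3,3,5,5;\qquad4,4,8,8,8,8,12,12 .
\]
The sum of their inverse squares is $3613/3600>1$. Hence $D^\theta(\sigma)<0$ for $\sigma>1$ close to $1$. As $D^\theta(\sigma)\to1$ for $\sigma\to\infty$, there is a zero in $(1,\infty)$. Now apply Lemma~\ref{lem:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:left} for large $q$]
Take $\chi$ as in Proposition~\ref{prop:model}. Choose a closed disc $K\subset\{\Rea s>1\}$ around a zero of $D^\chi$, and $\mu>0$, such that $|D^\chi|>3\mu$ on $\partial K$.

By the counting bounds there is $X$, independent of $q$, such that the terms with $|c|>X$ in $D_q$, and likewise those in $D^\chi$, have total absolute value less than $\mu$ on $K+i\R$. Let $W$ be a finite set of words containing all words with $|c_{\mathbf n}(2)|\le X$, and all words of length at most $2X^2$ with entries $|n_j|\le2X$. By continuity at $x=2$, for large $q$ the words in $W$ have $c_{\mathbf n}(\lambda_q)\neq0$ and represent distinct classes. By Lemma~\ref{lem:words} these include all classes with $|c|\le X$. Hence, on $K+i\R$,
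\begin{equation}\label{eq:approx}
\begin{aligned}
 \Bigl|D_q(s)-\sum_{\mathbf n\in W}|c_{\mathbf n}(\lambda_q)|^{-2s}\Bigr|&<\mu,\\
 \Bigl|D^\chi(s)-\sum_{\mathbf n\in W}\chi(c_{\mathbf n})|c_{\mathbf n}(2)|^{-2s}\Bigr|&<\mu .
\end{aligned}
\end{equation}

Let $G_W\le G$ be generated by the $c_{\mathbf n}$ with $\mathbf n\in W$. For large $q$, let $H_q$ be the closure in $\widehat{G_W}$ of the group of characters $g\mapsto|g(\lambda_q)|^{-2it}$, $t\in\R$. Its annihilator is $\{g\mid g(\lambda_q)=\pm1\}$. A rational function $g\ne\pm1$ lies in this set for only finitely many $q$. So the Haar measures of the groups $H_q$ converge weakly to the Haar measure of $\widehat{G_W}$. In particular, each neighborhood of $\chi|_{G_W}$ meets $H_q$ for all large $q$.

Since also $c_{\mathbf n}(\lambda_q)\to c_{\mathbf n}(2)$, for every large $q$ there is $t_q\in\R$ such that the first finite sum in \eqref{eq:approx} at $s+it_q$ and the second at $s$ differ by less than $\mu$ for all $s\in K$. Then $|D_q(s+it_q)-D^\chi(s)|<3\mu$ on $K$. By Rouch\'e's theorem, $D_q$ has a zero in $K+it_q$.
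\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:div} answers the question at the end of \cite{Pohl}. For even as well as for odd $q$, the factorization $Z=Z_+Z_-$ is the spectral one on all of $\C$. Outside $\Omega$, the factor $Z_-$ records exactly the Dirichlet eigenvalues of the triangle $\mc T$, and $Z_+$ records exactly its Neumann eigenvalues and resonances. For even $q$, the functions denoted $Z^V_\pm$ in \cite{Pohl} are $Z_\pm^4Z_\pm^c$ with elementary products $Z^c_\pm$ \cite[Proposition~6.5]{Pohl}. The nonreal zeros and poles of these extra factors are thus not of spectral origin.

Adam and Pohl \cite[Section~1]{AP} asked how the different kinds of zeros can be told apart on the level of eigenfunctions. For $s\notin\Omega$, Section~\ref{sec:regular} shows that a $1$-eigenfunction $(f,\psi)$ comes from a Maass cusp form exactly if $f(0)=0$. This agrees with the criterion of \cite{BP} in infinite covolume. The topological zeros are accounted for by the Laurent polynomials of Theorem~\ref{thm:eig}(iv).

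Three questions remain open. First, our chain lengths concern the family $s\mapsto1-\mc L_s^\pm$, which is what governs the orders of the zeros. We do not decide whether a single operator $\mc L_s^\pm$ can have a Jordan block with eigenvalue $1$. Second, we expect Theorem~\ref{thm:left} to hold for every $q\notin\{3,4,6\}$, which would characterize the arithmetic Hecke triangle groups by the location of their resonances. Our proof leaves finitely many $q$ undecided and does not give an explicit bound for them. Third, we obtain no information on the numbers $m_+(s)$, which according to the conjecture of Phillips and Sarnak \cite{PS} vanish for nonarithmetic $\Gamma_q$.

\end{document}
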